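\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{g_\lambda}
\newcommand{\ra}{r_\lambda}
\newcommand{\fz}{f_{\zz,\la}}
\newcommand{\uz}{u_{\zz,\la}}
\newcommand{\fp}{f_\rho}
\newcommand{\tp}{T_\nu}
\newcommand{\tx}{T_\xx}
\newcommand{\bp}{B_\nu}
\newcommand{\bx}{B_\xx}
\newcommand{\ip}{I_\nu}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
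\allowdisplaybreaks

\begin{document}
\title[Error bounds for inverse learning in Hilbert scales]{A short proof of the error bounds for inverse learning in Hilbert scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two error bounds of Rastogi and Math\'e for spectral regularization in Hilbert scales from randomly sampled noisy data. In the oversmoothing case we compare the estimator with a spectral truncation of the true solution, and we handle the truncation error like observational noise. This removes the comparison of two effective dimensions, together with the eigenvalue and concavity hypotheses that it required. The regular case follows from the same error inequality and one computation with two eigenbases.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\colon\HH\to\HH'$ be a bounded injective linear operator between Hilbert spaces, where the elements of $\HH'$ are functions from a Polish space $X$ to a real separable Hilbert space $Y$. The task is to recover $\fp\in\HH$ from independent observations
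\[
 y_i=(A\fp)(x_i)+\varepsilon_i,\qquad i=1,\dots,m,
\]
with random design points $x_i$ and centered noise $\varepsilon_i$. Smoothness of the reconstruction is promoted by a densely defined, self-adjoint, positive operator $L$ on $\HH$ with bounded inverse. The model example is the minimizer of
\[
 \frac1m\sum_{i=1}^m\norm{(Af)(x_i)-y_i}_Y^2+\la\norm{Lf}^2,\qquad f\in\DD(L),
\]
and other spectral schemes are defined in \S\ref{sec:schemes}. One speaks of the \emph{regular case} if $\fp\in\DD(L)$, and of \emph{oversmoothing} otherwise.

Rastogi and Math\'e \cite{RM} proved an error bound for each case. These are their Theorems~3.3 and~3.5; here and below we refer to the arXiv version of February 2020. Most of their work goes into oversmoothing. There they bound the norm of the random operator $L^{-1}\ra(\tx)L$, where $\ra(\tx)$ is the residual of the scheme. This brings in a second covariance operator, whose effective dimension has to be compared with that of the first. The comparison uses operator concavity, Weyl's monotonicity theorem, and a hypothesis on eigenvalue tails together with a result from \cite{LLM}. We shall avoid this operator altogether.

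Let us recall the related work. Regularization in Hilbert scales goes back to Natterer \cite{Natterer}; see \cite{NPT} for general smoothing conditions. Inverse learning with $L=I$ is analyzed in \cite{BM}, and the field is surveyed in \cite{AHM}. Comparing an estimator with a deterministic auxiliary element is a known device. Caponnetto and Yao \cite{CY} use a spectral truncation in direct learning, see also \cite{LRRC}, and auxiliary elements serve for nonlinear Tikhonov regularization with oversmoothing penalty in \cite{HM,Abh}. Estimates like our Lemma~\ref{lem:form} are standard, see \cite{GLZ}. Lemma~\ref{lem:pert} combines the Hilbert--Schmidt estimate for sub-linear functions of Blanchard, Math\'e and M\"ucke \cite{BMM} with the classical one for Lipschitz functions \cite{BS}, and the argument with two eigenbases is taken from that literature. For $L=I$, Gupta and Sivananthan \cite{GS} treat arbitrary source functions, with a bound of a different form and with $\la$ restricted in terms of the confidence level.

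The main features of the present proof are the following.
\begin{itemize}
\item Both theorems come from one inequality, Proposition~\ref{prop:basic}, which compares the estimator with an arbitrary element of $\DD(L)$.
\item For oversmoothing we insert a truncation of $\fp$ along the spectrum of the covariance operator. The link condition controls its size, its distance to $\fp$ and its prediction error at once. This is the step that replaces the comparison of effective dimensions.
\item The oversmoothing bound then holds without Assumption~5 of \cite{RM} and without the two concavity hypotheses, and $\log^4(4/\eta)$ improves to $\log^3(4/\eta)$.
\item In the regular case we keep the error decomposition of \cite{RM}. One short lemma replaces the two perturbation theorems quoted there.
\end{itemize}
Apart from elementary spectral theory, only the Heinz inequality and Bernstein's inequality in Hilbert space are used without proof.

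Section~\ref{sec:notation} fixes the setting, which is that of \cite{RM}. Section~\ref{sec:analysis} contains the two theorems and their proofs, and Section~\ref{sec:conclusion} concludes. The probabilistic estimates are proved in the Appendix.

\section{Notation and Assumptions}\label{sec:notation}

The pairs $(x_i,y_i)$ have a common distribution $\rho$, with marginal $\nu$ on $X$. We write $\norm{\cdot}$ for the norm of $\HH$ and for operator norms, $\norm{\cdot}_\HS$ for the Hilbert--Schmidt norm, and $\norm{\cdot}_\nu$ for the norm of $\mathscr L^2(X,\nu;Y)$. The space $\HH$ is real and separable. (Separability is forced by Assumption~\ref{ass:link} below.)

\begin{assumption}[True solution]\label{ass:true}
The noise $\varepsilon=y-(A\fp)(x)$ satisfies $\EE[\varepsilon\mid x]=0$.
\end{assumption}

\begin{assumption}[Noise condition]\label{ass:noise}
For some $M,\Sigma>0$, almost surely,
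\[
 \EE\Big[e^{\norm{\varepsilon}_Y/M}-\frac{\norm{\varepsilon}_Y}{M}-1\Bigm| x\Big]\le\frac{\Sigma^2}{2M^2}.
\]
\end{assumption}

Expanding the exponential gives $\EE[\norm{\varepsilon}_Y^k\mid x]\le\frac12k!\,\Sigma^2M^{k-2}$ for $k\ge2$.

\subsection{Reproducing kernel Hilbert space and related operators}

\begin{assumption}[Kernel]\label{ass:kernel}
Point evaluation in $\HH'$ has the form $g(x)=K_x^*g$, with operators $K_x\colon Y\to\HH'$ such that $\kappa':=\sup_x\norm{K_x}_\HS<\infty$. The maps $(x,x')\mapsto\langle K_xy,K_{x'}y'\rangle_{\HH'}$ are measurable for all $y,y'\in Y$.
\end{assumption}

Put $\kappa=\kappa'\norm{AL^{-1}}$, $\tilde\kappa=\kappa'\norm A$ and $V_x=K_x^*AL^{-1}$. Then
\[
 \norm{V_x}_\HS\le\kappa,\qquad\norm{(Af)(x)}_Y\le\tilde\kappa\norm f .
\]
Let $\ip\colon\HH'\to\mathscr L^2(X,\nu;Y)$ be the canonical map and $\bp=\ip AL^{-1}$. Its empirical counterpart is $\bx u=(V_{x_i}u)_{i=1}^m$, where $Y^m$ carries the inner product $\frac1m\sum_i\langle y_i,y_i'\rangle_Y$. Thus $\bx^*\yy=\frac1m\sum_iV_{x_i}^*y_i$. The covariance operators
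\[
 \tp=\bp^*\bp=\EE[V_x^*V_x],\qquad \tx=\bx^*\bx=\frac1m\sum_{i=1}^mV_{x_i}^*V_{x_i}
\]
are of trace class, with spectra in $[0,\kappa^2]$.

\subsection{Link condition}

An \emph{index function} is a continuous, strictly increasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. A number $s>0$ \emph{covers} $\psi$ if $t^s/\psi(t)$ is nondecreasing for $t>0$, and a function is \emph{sub-linear} if $1$ covers it. We write $\psi_\la(t)=\psi(\max(t,\la))$. If $s$ covers $\psi$, then
\begin{equation}\label{eq:cover}
 \psi(t)\le\psi_\la(t)\le\psi(\la)\max(1,t/\la)^s\le\psi(\la)\la^{-s}(t+\la)^s .
\end{equation}

Let $\mathcal F$ consist of the index functions that factor on $[0,\kappa^2]$ as $\psi=\psi_1\psi_2$, where both factors are nonnegative, $\psi_1$ is nondecreasing and sub-linear, and $\psi_2$ is Lipschitz. This includes the index functions admitted in \cite{RM}. We set $b_\psi=\psi_1(\kappa^2)\operatorname{Lip}(\psi_2)$. A sub-linear index function lies in $\mathcal F$ with $\psi_2=1$ and $b_\psi=0$.

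\begin{assumption}[Link condition]\label{ass:link}
There are $q>1$, $\beta\ge1$ and an index function $\varrho$ such that $\varrho^2$ is sub-linear, $\varphi:=\varrho^{q-1}\in\mathcal F$, and
\[
 \norm{L^{-q}w}\le\norm{\varrho^q(\tp)w}\le\beta^q\norm{L^{-q}w},\qquad w\in\HH.
\]
\end{assumption}

The Heinz inequality \cite[Prop.~8.21]{EHN} concerns nonnegative self-adjoint operators $G,H$. If $\norm{Gw}\le\norm{Hw}$ for all $w$, then $\norm{G^sw}\le\norm{H^sw}$ for all $w$ and $0<s\le1$. The exponents $1/q$ and $(q-1)/q$ give
\begin{gather}
 \norm{L^{-1}w}\le\norm{\varrho(\tp)w}\le\beta\norm{L^{-1}w},\label{eq:link1}\\
 \norm{L^{1-q}w}\le\norm{\varphi(\tp)w}.\label{eq:link2}
\end{gather}

\subsection{Effective dimension}

The effective dimension $\NN(\la)=\operatorname{tr}\big((\tp+\la)^{-1}\tp\big)$ is positive and decreasing in $\la$. As in \cite{RM}, the parameter is restricted by
\begin{equation}\label{eq:la}
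 0<\la\le1,\qquad \delta:=\sqrt{\frac{\NN(\la)}{m\la}}\le1 .
\end{equation}
We fix a number $\tau\ge1/\NN(\la)$ and put
\[
 C'=\Sigma+\tau\kappa M .
\]
The value $\tau=1/\NN(1)$ is always admissible, and so is $\tau=2$ when $\la\le\norm{\tp}$.

\subsection{Regularization schemes}\label{sec:schemes}

\begin{definition}
Functions $\ga\colon[0,\kappa^2]\to\mathbb R$, with residuals $\ra(t)=1-t\ga(t)$, form a \emph{regularization scheme with qualification $p>0$} if
\[
 |t\ga(t)|\le D,\quad|\ga(t)|\le B/\la,\quad|\ra(t)|\le\gamma,\quad|\ra(t)|\,t^p\le\gamma_p\la^p
\]
for all $t\in[0,\kappa^2]$, with constants independent of $\la$.
\end{definition}

Let $c_p=\max(\gamma,\gamma_p)$. From the definition and \eqref{eq:cover} we get, for every index function $\psi$ covered by $p$,
\begin{equation}\label{eq:filter}
 (t+\la)|\ga(t)|\le B+D,\qquad\psi_\la(t)|\ra(t)|\le c_p\psi(\la).
\end{equation}
The estimator is
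\[
 \fz=L^{-1}\uz,\qquad\uz=\ga(\tx)\bx^*\yy .
\]

\section{Convergence analysis}\label{sec:analysis}

We express the errors through the random quantities
\begin{gather*}
 \Upsilon=\norm{(\tp+\la)^{-1/2}(\tp-\tx)}_\HS,\qquad\Xi=1+\Upsilon/\sqrt\la,\\
 \Psi(u)=\norm{(\tp+\la)^{-1/2}\bx^*(\yy-\bx u)},\qquad u\in\HH .
\end{gather*}
They are bounded with high probability in Proposition~\ref{prop:prob}. Throughout, $\ell=\log(4/\eta)$, which exceeds $1$ for $0<\eta<1$.

\begin{lemma}\label{lem:form}
For all $w\in\HH$ we have $\norm{(\tp+\la)^{1/2}w}\le\Xi\norm{(\tx+\la)^{1/2}w}$.
\end{lemma}

\begin{proof}
Call the two norms $a$ and $b$. We may assume $a>b$. Since $\sqrt\la\norm w\le b$,
\[
 a(a-b)\le a^2-b^2=\langle(\tp-\tx)w,w\rangle\le\Upsilon\norm w a\le(\Xi-1)ab .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:basic}
For every $u\in\HH$ and every index function $\zeta$ covered by $1/2$,
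\[
 \norm{\zeta(\tp)(\uz-u)}\le\norm{\zeta(\tp)\ra(\tx)u}+(B+D)\,\Xi^2\,\frac{\zeta(\la)}{\sqrt\la}\,\Psi(u).
\]
\end{proposition}

\begin{proof}
We have $\uz-u=-\ra(\tx)u+\ga(\tx)\bx^*(\yy-\bx u)$. By Lemma~\ref{lem:form}, the operator $Q=(\tp+\la)^{1/2}(\tx+\la)^{-1/2}$ has norm at most $\Xi$. Hence \eqref{eq:cover} and \eqref{eq:filter} give
\[
 \norm{\zeta(\tp)\ga(\tx)(\tp+\la)^{1/2}}
 \le\frac{\zeta(\la)}{\sqrt\la}\norm{Q\,(\tx+\la)\ga(\tx)\,Q^*}
 \le(B+D)\,\Xi^2\,\frac{\zeta(\la)}{\sqrt\la}.\qedhere
\]
\end{proof}

It remains to choose $u$ and to bound the first term on the right.

\subsection{The oversmoothing case}

\begin{definition}
The distance function of $\fp$ for the benchmark $\DD(L)$ is
\[
 d(R)=\inf\big\{\norm{\fp-L^{-1}v}:\ \norm v\le R\big\},\qquad R>0.
\]
\end{definition}

\begin{theorem}[cf.\ {\cite[Thm.~3.3]{RM}}]\label{thm:over}
Let Assumptions~\ref{ass:true}--\ref{ass:link} and condition~\eqref{eq:la} hold, and let $p$ cover $\varrho$. For $0<\eta<1$, with confidence $1-\eta$,
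\[
 \norm{\fz-\fp}\le C\big\{d(R)+(R+C')\varrho(\la)\big\}\log^3\Big(\frac4\eta\Big)\qquad\text{for all }R>0,
\]
where $C$ depends only on $B,D,c_p,\kappa,\tau,\beta$ and $\tilde\kappa\varrho(1)$. In particular, taking $\tau=1/\NN(1)$,
\[
 \norm{\fz-\fp}\le C\big\{d(R)+2R\varrho(\la)\big\}\log^3\Big(\frac4\eta\Big)\qquad\text{for }R\ge\Sigma+\frac{\kappa M}{\NN(1)} .
\]
\end{theorem}

\begin{proof}
\emph{The comparison element.} By \eqref{eq:link1}, the operator $\varrho(\tp)L$ extends from $\DD(L)$ to a bounded operator $J$ on $\HH$, with $JL^{-1}=\varrho(\tp)$. The function $\omega(t)=\sqrt t/\varrho(t)$, $\omega(0)=0$, is nondecreasing, and
\begin{equation}\label{eq:J}
 \norm f\le\norm{Jf}\le\beta\norm f,\qquad\norm{\ip Af}_\nu=\norm{\omega(\tp)Jf},\qquad f\in\HH .
\end{equation}
Indeed, for $f=L^{-1}w$ these relations are \eqref{eq:link1} and $\norm{\bp w}_\nu=\|\tp^{1/2}w\|$, and they extend by density.

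Let $P$ be the spectral projection of $\tp$ for the interval $(\la,\infty)$, and set
\[
 u=\varrho(\tp)^{-1}PJ\fp,\qquad h=\fp-L^{-1}u,\qquad\text{so that}\quad Jh=(I-P)J\fp .
\]
These elements depend neither on the sample nor on $R$. For $\norm v\le R$, insert
\[
 J\fp=\varrho(\tp)v+J(\fp-L^{-1}v)
\]
into the formulas for $u$ and $Jh$. We have $\varrho(\tp)\ge\varrho(\la)$ on the range of $P$, and $\varrho(\tp)\le\varrho(\la)$ on the range of $I-P$. Therefore both $\varrho(\la)\norm u$ and $\norm{Jh}$ are at most $R\varrho(\la)+\beta\norm{\fp-L^{-1}v}$. Take the infimum over $v$ and apply \eqref{eq:J}, noting that $\omega(\tp)\le\omega(\la)$ on the range of $I-P$. This gives
\begin{equation}\label{eq:three}
 \max\Big\{\varrho(\la)\norm u,\ \norm h,\ \frac{\varrho(\la)}{\sqrt\la}\norm{\ip Ah}_\nu\Big\}\le\Delta:=R\varrho(\la)+\beta d(R).
\end{equation}

\emph{The residual.} The number $s=\min(p,1/2)$ covers $\varrho$. Use \eqref{eq:cover}, then Lemma~\ref{lem:form} with the Heinz inequality for the exponent $2s$, and then \eqref{eq:filter} for $\psi(t)=t^s$:
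\begin{equation}\label{eq:res}
 \norm{\varrho(\tp)\ra(\tx)}\le\frac{\varrho(\la)}{\la^s}\,\Xi^{2s}\norm{(\tx+\la)^s\ra(\tx)}\le\sqrt2\,c_p\,\Xi\,\varrho(\la).
\end{equation}

\emph{The error.} Since $\fz-\fp=L^{-1}(\uz-u)-h$, it follows from \eqref{eq:link1}, Proposition~\ref{prop:basic} with $\zeta=\varrho$, and \eqref{eq:res} that
\[
 \norm{\fz-\fp}\le\norm h+\sqrt2\,c_p\,\Xi\,\varrho(\la)\norm u+(B+D)\,\Xi^2\,\frac{\varrho(\la)}{\sqrt\la}\Psi(u).
\]
By \eqref{eq:three}, the first two terms are together at most $(1+\sqrt2c_p\Xi)\Delta$. By Proposition~\ref{prop:prob} and \eqref{eq:three}, with confidence $1-\eta$ we have $\Xi\le(1+6\kappa(1+\tau\kappa))\ell$ and
\[
 \frac{\varrho(\la)}{\sqrt\la}\Psi(u)\le\Delta+6\ell\big\{C'\varrho(\la)+(1+\tau\kappa)\tilde\kappa\varrho(1)\Delta\big\}.
\]
Inserting these bounds proves the theorem.
\end{proof}

Of the link condition, this proof uses only \eqref{eq:link1} and the sub-linearity of $\varrho^2$.

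\subsection{The regular case}

\begin{definition}
For $\fp\in\DD(L)$, the distance function for the benchmark $\DD(L^q)$ is
\[
 d_q(R)=\inf\big\{\norm{L\fp-L^{1-q}v}:\ \norm v\le R\big\},\qquad R>0.
\]
\end{definition}

Here we need to pass from $\tp$ to $\tx$ inside functions more general than powers.

\begin{lemma}\label{lem:pert}
For $\psi\in\mathcal F$,
\[
 \norm{\psi_\la(\tx)^{-1}\psi(\tp)}\le2\,\Xi^2+\frac{b_\psi}{\psi(\la)}\norm{\tp-\tx}_\HS .
\]
\end{lemma}

\begin{proof}
For $s,t\in(0,\kappa^2]$, the value $\psi_1(t)$ lies between $\psi_1(s)$ and $\psi_1(s)t/s$. Hence
\[
 |\psi(t)-\psi(s)|\le\psi_2(s)|\psi_1(t)-\psi_1(s)|+\psi_1(t)|\psi_2(t)-\psi_2(s)|
 \le\Big(\frac{\psi(s)}s+b_\psi\Big)|t-s| .
\]
Applying this to $\max(s,\la)$ and $\max(t,\la)$, we obtain
\begin{equation}\label{eq:scalar}
 \Big|\frac{\psi_\la(t)}{\psi_\la(s)}-1\Big|\le\frac{2|t-s|}{s+\la}+\frac{b_\psi}{\psi(\la)}|t-s|,\qquad s,t\in[0,\kappa^2].
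\end{equation}
(If $\la>\kappa^2$, the left side vanishes.)

Choose orthonormal bases of $\HH$ with $\tx e_i=s_ie_i$ and $\tp e_j'=t_je_j'$. With respect to this pair of bases, the operators
\[
 \psi_\la(\tx)^{-1}\psi_\la(\tp)-I,\qquad(\tx+\la)^{-1}(\tp-\tx),\qquad\tp-\tx
\]
have the matrix entries $\langle e_j',e_i\rangle$ multiplied by
\[
 \frac{\psi_\la(t_j)}{\psi_\la(s_i)}-1,\qquad\frac{t_j-s_i}{s_i+\la},\qquad t_j-s_i,
\]
respectively. So \eqref{eq:scalar} and Minkowski's inequality give
\[
 \norm{\psi_\la(\tx)^{-1}\psi_\la(\tp)-I}_\HS\le2\norm{(\tx+\la)^{-1}(\tp-\tx)}_\HS+\frac{b_\psi}{\psi(\la)}\norm{\tp-\tx}_\HS .
\]
By Lemma~\ref{lem:form}, the first norm on the right is at most $\Xi\Upsilon/\sqrt\la=\Xi(\Xi-1)$. The claim follows because $\psi\le\psi_\la$ and $1+2\Xi(\Xi-1)\le2\Xi^2$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Thm.~3.5]{RM}}]\label{thm:reg}
Let Assumptions~\ref{ass:true}--\ref{ass:link} and condition~\eqref{eq:la} hold, and let $\fp\in\DD(L)$. Let $\zeta$ be an index function such that $1/2$ covers $\zeta$ and $p$ covers $\zeta\varphi$. For $0<\eta<1$, with confidence $1-\eta$, for all $R>0$,
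\begin{multline*}
 \norm{\zeta(\tp)L(\fz-\fp)}\\
 \le C\zeta(\la)\bigg\{d_q(R)+R\Big(\varphi(\la)+\frac{b_\varphi}{\sqrt m}\Big)+C'\sqrt{\frac{\NN(\la)}{m\la}}\bigg\}\log^4\Big(\frac4\eta\Big),
\end{multline*}
where $C$ depends only on $B,D,c_p,\kappa$ and $\tau$. For $\zeta=\varrho$ the left side dominates the reconstruction error $\norm{\fz-\fp}$. For $\zeta(t)=\sqrt t$ it equals the prediction error $\norm{\ip A(\fz-\fp)}_\nu$.
\end{theorem}

\begin{proof}
Take $u=L\fp$ and write $G=\zeta(\tp)\ra(\tx)$. By \eqref{eq:link2} and passing to adjoints, $\norm{GL^{1-q}}\le\norm{G\varphi(\tp)}$. Splitting $u=(u-L^{1-q}v)+L^{1-q}v$ and taking the infimum over $\norm v\le R$, we get
\[
 \norm{Gu}\le\norm G d_q(R)+\norm{G\varphi(\tp)}R .
\]
Now factor
\begin{align*}
 G&=\big[\zeta(\tp)\zeta_\la(\tx)^{-1}\big]\,(\zeta_\la\ra)(\tx),\\
 G\varphi(\tp)&=\big[\zeta(\tp)\zeta_\la(\tx)^{-1}\big]\,(\zeta_\la\varphi_\la\ra)(\tx)\,\big[\varphi_\la(\tx)^{-1}\varphi(\tp)\big].
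\end{align*}
Lemma~\ref{lem:pert} bounds the brackets, with $b_\zeta=0$ since $\zeta$ is sub-linear. The remaining factors are bounded by \eqref{eq:filter}, since $p$ covers $\zeta\varphi$ and hence also $\zeta$. Thus
\[
 \norm{Gu}\le2c_p\Xi^2\zeta(\la)\Big\{d_q(R)+R\big(2\Xi^2\varphi(\la)+b_\varphi\norm{\tp-\tx}_\HS\big)\Big\}.
\]
Insert this into Proposition~\ref{prop:basic}, and apply Proposition~\ref{prop:prob}. Here $h=0$, so that $\Psi(u)\le6\ell\sqrt\la\,C'\delta$, and the asserted bound follows. The last two statements follow from \eqref{eq:link1} and from $\norm{\bp w}_\nu=\|\tp^{1/2}w\|$.
\end{proof}

\begin{remark}[The constants]
To obtain the form printed in \cite[Thm.~3.5]{RM}, take $\tau=\max(2,1/\NN(1))$. Then $C'\le\frac\tau2(2\kappa M+\Sigma)$, and the factors $\tau/2$ and $\max(1,b_\varphi)$ can be moved into $C$.

The quantities $\NN(1)$, $\tilde\kappa$, $\varrho(1)$ and $b_\varphi$ are not listed among the arguments of $C$ in \cite{RM}, but the proofs given there depend on them as well. Both proofs use $\NN(1)\le m\la$. The first contains a constant $C_{\kappa,\tilde\kappa}$ that absorbs the factor $\varrho(\la)+1$. The second absorbs $\varphi_1(\kappa^2)$, which is $b_\varphi$ in the normalization used there. Conversely, the constants $n$ and $\widetilde C$ of \cite{RM} do not enter our bounds.
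\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both error bounds of \cite{RM} follow from Proposition~\ref{prop:basic}, applied to $L\fp$ in the regular case and to a spectral truncation in the oversmoothing case. Only one covariance operator and one effective dimension occur, and the oversmoothing case needs no perturbation result beyond Lemma~\ref{lem:form} and the Heinz inequality. The rates under source conditions in \cite[Sect.~4]{RM} are derived from these two bounds by estimating the distance functions. For oversmoothing they therefore remain valid without the eigenvalue and concavity hypotheses.

\appendix
\section{Probabilistic bounds}

We use the Bernstein inequality of Pinelis and Sakhanenko \cite{PS}, in the form of \cite[Prop.~2]{CDV}. Let $\xi_1,\dots,\xi_m$ be independent copies of a random element $\xi$ of a real separable Hilbert space, and suppose that $\EE\norm{\xi-\EE\xi}^k\le\frac12k!\,\sigma^2b^{k-2}$ for all integers $k\ge2$. Then, with confidence $1-\eta$,
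\[
 \Big\|\frac1m\sum_{i=1}^m\xi_i-\EE\xi\Big\|\le2\Big(\frac bm+\frac\sigma{\sqrt m}\Big)\log\frac2\eta .
\]
Note that $\EE\norm{\xi-\EE\xi}^k\le2^k\EE\norm\xi^k$ and $\log(8/\eta)\le\frac32\ell$. So if the uncentered moments satisfy $\EE\norm\xi^k\le\frac12k!\,\sigma^2b^{k-2}$, then with confidence $1-\eta/4$,
\begin{equation}\label{eq:bern}
 \Big\|\frac1m\sum_{i=1}^m\xi_i-\EE\xi\Big\|\le6\ell\Big(\frac bm+\frac\sigma{\sqrt m}\Big).
\end{equation}

\begin{proposition}\label{prop:prob}
Let Assumptions~\ref{ass:true}--\ref{ass:kernel} and condition~\eqref{eq:la} hold. Fix $u\in\HH$ and put $h=\fp-L^{-1}u$. With confidence $1-\eta$, the following hold simultaneously:
\begin{gather*}
 \Xi\le\big(1+6\kappa(1+\tau\kappa)\big)\ell,\qquad\norm{\tp-\tx}_\HS\le\frac{12\kappa^2\ell}{\sqrt m},\\
 \Psi(u)\le\norm{\ip Ah}_\nu+6\ell\sqrt\la\,\big\{C'\delta+(1+\tau\kappa)\tilde\kappa\norm h\big\}.
\end{gather*}
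\end{proposition}

\begin{proof}
The second bound is \eqref{eq:bern} for $\xi=V_x^*V_x$, with $\sigma=b=\kappa^2$.

For the others let $W=(\tp+\la)^{-1/2}$. Then
\[
 \norm{WV_x^*}_\HS\le\kappa/\sqrt\la,\qquad\EE\norm{WV_x^*}_\HS^2=\operatorname{tr}(W\tp W)=\NN(\la).
\]
Let $Z=Z(x,y)$ be a vector in $Y$ or an operator from $\HH$ to $Y$, and suppose that $\EE[\norm Z^k\mid x]\le\frac12k!\,\sigma^2b^{k-2}$ for $k\ge2$. Consider $\xi=WV_x^*Z$ as an element of $\HH$ or of the Hilbert--Schmidt class, respectively. Its norm is at most $\norm{WV_x^*}_\HS\norm Z$, and so
\[
 \EE\norm\xi^k\le\tfrac12k!\,\sigma^2\NN(\la)\big(\kappa b/\sqrt\la\big)^{k-2}.
\]
Since $1/(m\la)=\delta^2/\NN(\la)\le\tau\delta$, inequality \eqref{eq:bern} gives, with confidence $1-\eta/4$,
\[
 \Big\|\frac1m\sum_{i=1}^m\xi_i-\EE\xi\Big\|\le6\ell\sqrt\la\,\delta\,(\sigma+\tau\kappa b).
\]
We apply this three times.
\begin{itemize}
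\item For $Z=V_x$ take $\sigma=b=\kappa$. The left side is $\Upsilon$, and the first bound follows.
\item For $Z=\varepsilon$ take $\sigma=\Sigma$ and $b=M$. Here $\EE\xi=0$.
\item For $Z=(Ah)(x)$ take $\sigma=b=\tilde\kappa\norm h$. Here $\EE\xi=W\bp^*\ip Ah$. Its norm is at most $\norm{\ip Ah}_\nu$, because $\norm{W\bp^*}^2=\norm{W\tp W}\le1$.
\end{itemize}
As $y-V_xu=\varepsilon+(Ah)(x)$ and $\delta\le1$, the last two cases add up to the bound for $\Psi(u)$. A union bound over the four events finishes the proof.
\end{proof}

\end{document}
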